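\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\def\aut{\operatorname{Aut}}
\def\inn{\operatorname{Inn}}
\def\out{\operatorname{Out}}
\def\sym{\operatorname{Sym}}
\def\GL{\operatorname{GL}}
\def\Sp{\operatorname{Sp}}
\def\PG{\operatorname{PG}}
\def\PO{\mathrm P\Omega_8^+}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathbb O}
\newcommand{\N}{\mathcal N}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Primitive nets and perfect quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the symmetries of a finite Latin square act primitively on its cells if and only if the square is isotopic to a direct power of a simple Moufang loop other than $\Z_3$. More generally, we classify the point-primitive nets of degree $k$ and order $n$ whenever $n^2$ does not divide $k!$. Besides translation nets and nets of powers of Paige loops there is exactly one further family. Its members are built from a nonabelian simple group and perfect $1$-factorisations of $K_{k+1}$ with primitive symmetry, such as those given by quadratic quasigroups. As a consequence we determine, for each $k\ge3$, all but finitely many of the vertex-primitive strongly regular graphs with smallest eigenvalue $-k$.
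\end{abstract}

\maketitle

\section{Main results}\label{r}

All structures in this paper are finite. A \emph{net} of \emph{degree} $k\ge3$ and \emph{order} $n\ge2$ is a set of $n^2$ points with $k$ partitions, called \emph{classes}, into $n$ \emph{lines} of size $n$, such that lines from different classes meet in exactly one point. Such a net is equivalent to $k-2$ mutually orthogonal Latin squares. In particular, a quasigroup has a net of degree three, with points $(x,y)$ and classes given by the values of $x$, $y$ and $xy$. An \emph{automorphism} of a net is a permutation of its points that permutes its classes. We call the net \emph{primitive} if its automorphism group is primitive on points.

Dr\'apal and Wanless \cite{DW} determined the isomorphisms and automorphisms of quadratic quasigroups. These quasigroups are highly symmetric, and are used to construct orthogonal Latin squares and perfect $1$-factorisations \cite{Wan}. Here we ask which Latin squares, and which sets of orthogonal Latin squares, are so symmetric that no nontrivial partition of the cells is preserved. It turns out that the answer for orthogonal squares is governed by perfect $1$-factorisations.

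We begin with a single square. By a theorem of Liebeck \cite{Lie}, a simple Moufang loop is either a simple group or a \emph{Paige loop} $M(q)$. The latter consists of the split octonions of norm one over $\F_q$, taken modulo $\pm1$.

\begin{thm}\label{r1}
A quasigroup of order greater than one has a primitive net if and only if it is isotopic to a direct power of a simple Moufang loop other than $\Z_3$.
\end{thm}

To state the general result we need three constructions.

\begin{itemize}
\item Take $k$ subspaces of dimension $d$ in $V=\F_p^{2d}$ that pairwise meet trivially. Their cosets are the lines of a \emph{translation net}. We call it \emph{irreducible} if the stabiliser in $\GL(V)$ of this set of subspaces is irreducible.

\item Suppose that several nets have their classes labelled by the same set $K$. Their \emph{product} has as points the tuples of points, and as lines of class $c$ the products of lines of class $c$.

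\item Let $Q$ be a commutative idempotent quasigroup on a set $K$ of size $k\ge3$. For $c\in K$, the pairs $\{x,y\}$ with $x\ne y$ and $xy=c$ form a matching $M_c$ that misses only $c$. Call $Q$ \emph{perfect} if $M_b\cup M_c$ is a Hamilton path for all $b\ne c$. Adding a vertex $\infty$, and the edge $\{\infty,c\}$ to each $M_c$, identifies perfect quasigroups with perfect $1$-factorisations of $K_{k+1}$ having a distinguished vertex. Given a perfect $Q$ and a nontrivial group $T$, let $D\le T^K$ consist of the constant functions, and put
\begin{equation}\label{er1}
R_c=\{f\in T^K: f(x)=f(y)\text{ whenever }xy=c\}.
\end{equation}
The net $\N(T,Q)$ has the left cosets of $D$ as points and the left cosets of $R_c$ as lines of class $c$. Its degree is $k$ and its order is $|T|^{(k-1)/2}$.
\end{itemize}

Let $Q_1,\dots,Q_r$ be perfect quasigroups on the same set $K$. Consider the group of all $(h,\rho)\in\sym(K)\times S_r$ such that $h$ is an isomorphism $Q_j\to Q_{\rho(j)}$ for every $j$. We call the list $Q_1,\dots,Q_r$ \emph{primitive} if this group is transitive on $\{1,\dots,r\}$ and its stabiliser of $1$ is primitive on $K$. For $r=1$ this just says that $\aut(Q_1)$ is primitive. Our central result is:

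\begin{thm}\label{r2}
A net of degree $k\ge3$ and order $n$, where $n^2\nmid k!$, is primitive if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item[(i)] an irreducible translation net;
\item[(ii)] the net of a direct power of a Paige loop, in which case $k=3$;
\item[(iii)] a product $\N(T,Q_1)\times\dots\times\N(T,Q_r)$, where $T$ is a nonabelian simple group and $Q_1,\dots,Q_r$ is a primitive list of perfect quasigroups of order $k$.
\end{enumerate}
In case \textup{(iii)}, $k$ is a power of an odd prime.
\end{thm}

Since $n\ge k-1$ in every net, the hypothesis $n^2\nmid k!$ is automatic for $k\le5$. For any other $k$ it excludes only finitely many nets. Hence we have:

\begin{cor}\label{r3}
Let $k\ge3$. There are infinitely many primitive nets of degree $k$ other than translation nets if and only if $K_{k+1}$ has a perfect $1$-factorisation with a group of automorphisms that fixes one vertex and is primitive on the rest.
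\end{cor}

For each odd prime $p$, the operation $(x+y)/2$ on $\F_p$ is perfect and has a primitive automorphism group. It gives Kotzig's classical factorisation. Taking $p=5$ and $T=A_5$, for instance, we get three mutually orthogonal Latin squares of order $3600$ with a primitive group of symmetries. In contrast, every primitive net of degree four is a translation net.

Theorem~\ref{r2} is the main step in the following classification.

\begin{thm}\label{r4}
Fix $k\ge3$. With finitely many exceptions, a strongly regular graph with smallest eigenvalue $-k$ has a vertex-primitive automorphism group if and only if it is either the collinearity graph of a net of degree $k$ listed in Theorem~\ref{r2}, or the intersection graph of the lines of a projective space $\PG(d,k-1)$ with $d\ge3$.
\end{thm}

We also solve the isomorphism problem for the basic members of family (iii).

\begin{thm}\label{r5}
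Let $T,T'$ be nonabelian simple groups, and let $Q,Q'$ be perfect quasigroups with primitive automorphism groups. Then $\N(T,Q)\cong\N(T',Q')$ if and only if $T\cong T'$ and $Q\cong Q'$. The automorphism group of $\N(T,Q)$ is $T^{|Q|}.(\out(T)\times\aut(Q))$.
\end{thm}

This applies to the quadratic quasigroups $Q_{a,b}$ of \cite{DW} with $a+b=1$ over a field $\F$ of order $3\bmod4$. They are commutative and idempotent, and their automorphisms are transitive on unordered pairs. So each one that is perfect yields primitive nets. By Theorem~\ref{r5} and \cite[Theorem~1.1]{DW}, two such nets $\N(T,Q_{a,b})$ and $\N(T,Q_{c,d})$ are isomorphic precisely when $\{a,b\}=\{\alpha(c),\alpha(d)\}$ for some $\alpha\in\aut(\F)$.

Earlier classifications in this direction assume transitivity properties on pairs. See Bailey \cite{Bai} and Devillers and Hall \cite{DH} for Latin squares. Bailey, Cameron, Praeger and Schneider \cite{BCPS} determined when diagonal groups are primitive, which covers the case of Theorem~\ref{r1} in which the quasigroup is assumed to be a group. At the other extreme, Hiramine \cite{Hir} proved that a primitive affine plane is a translation plane. Keita and Shapiro \cite{KS} bound the degree of a net with a point-transitive group fixing each class, and describe such nets by subgroups as we do in Section~\ref{g}. For abelian $T$, the construction \eqref{er1} is closely related to the array codes obtained from perfect $1$-factorisations in \cite{XBBW}. Our use of factorisations of simple groups follows Baddeley, Praeger and Schneider \cite{BPS}. The proofs depend on the classification of finite simple groups.

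\bigskip

The paper is arranged as follows. Section~\ref{g} translates the problem into group theory. Section~\ref{e} shows that the listed nets are primitive, and characterises the nets of Paige loops. Section~\ref{c} shows that there are no others, by examining three possible shapes of a point stabiliser in a minimal normal subgroup. Theorems~\ref{r1}, \ref{r5} and~\ref{r4} are deduced in Section~\ref{a}.

\section{Nets and subgroups}\label{g}

This section sets up the language used in the proofs and records the tools that we need. A \emph{system} in a group $N$ consists of a proper subgroup $D$ and subgroups $R_c$, indexed by a set $K$ with $|K|\ge3$, such that
\begin{equation}\label{eg1}
R_b\cap R_c=D\quad\text{and}\quad R_bR_c=N\quad\text{whenever }b\ne c.
\end{equation}

\begin{lem}\label{g1}
In a system, all $R_c$ have the same index $n$, and $|N:D|=n^2$. The left cosets of $D$ and of the $R_c$ are the points and lines of a net of order $n$.

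Conversely, suppose that a group $N$ of automorphisms of a net is transitive on points and fixes each class. Then the stabilisers of a point $\omega$ and of the lines through $\omega$ form a system, whose net is isomorphic to the given one.
\end{lem}

\begin{proof}
By \eqref{eg1}, $|N:D|=|N:R_b|\,|N:R_c|$ for all $b\ne c$. As there are at least three indices, they are all equal. A coset of $R_b$ meets a coset of $R_c$ because $N=R_bR_c$, and it does so in a coset of $D$.

For the converse, the point stabiliser has index $n^2$ and the line stabilisers have index $n$. Any two of the latter meet in the former, so their product is $N$. The map $gD\mapsto g(\omega)$ is the required isomorphism.
\end{proof}

A direct product of systems with the same index set is a system, and its net is the product of the nets. An automorphism of $N$ that permutes the $R_c$ induces an automorphism of the net. We will test primitivity as follows.

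\begin{lem}\label{g2}
Let $G$ be a permutation group with a transitive normal subgroup $N$, and let $\omega$ be a point. Then $G$ is primitive if and only if no $G_\omega$-invariant subgroup lies strictly between $N_\omega$ and $N$.
\end{lem}

\begin{proof}
We have $G=NG_\omega$, so $H\mapsto H\cap N$ is a bijection from the overgroups of $G_\omega$ in $G$ to the $G_\omega$-invariant overgroups of $N_\omega$ in $N$.
\end{proof}

Let $N=\prod_{i\in I}T_i$, where each $T_i$ is isomorphic to a nonabelian simple group $T$, and let $\pi_i$ be the projection onto $T_i$. A \emph{strip} with \emph{support} $J\subseteq I$ is a subgroup of $\prod_{i\in J}T_i$ that $\pi_i$ maps isomorphically onto $T_i$ for each $i\in J$. We use the following known facts.

\begin{itemize}
\item[(F1)] If $Y\le N$ and each $\pi_i(Y)$ is $1$ or $T_i$, then $Y$ is a direct product of strips with disjoint supports (Scott's lemma \cite{Sco}).
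\item[(F2)] $\out(T)$ is solvable (the Schreier conjecture).
\item[(F3)] Every automorphism of $T$ fixes a nonidentity element \cite{Row}.
\item[(F4)] No group is the product of two conjugate proper subgroups.
\item[(F5)] If $T=RR'$ for proper subgroups $R,R'$ of equal order, then both are maximal, and the isomorphism types of $(T,R)$ and $(T,R')$ are $(A_6,A_5)$, $(M_{12},M_{11})$, $(\Sp_4(q),\Sp_2(q^2).2)$ with $q\ge4$ even, or $(\PO(q),\Omega_7(q))$ \cite[Lemma~5.2]{BPS}.
\end{itemize}

For a partition $P$ of $I$, write $T[P]$ for the group of functions $I\to T$ that are constant on each part of $P$.

\begin{lem}\label{g3}
The subgroups of $T^I$ containing $T[P]$ are exactly the groups $T[P']$, where $P'$ refines $P$.
\end{lem}

\begin{proof}
An overgroup of $T[P]$ projects onto every factor, so is a product of strips by (F1). If $i$ and $i'$ lie in the support of one strip, then there is $\varphi\in\aut(T)$ with $f(i')=\varphi(f(i))$ for all $f$ in the overgroup. Applying this to $f\in T[P]$ shows that $i$ and $i'$ lie in the same part of $P$, and that $\varphi$ is the identity.
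\end{proof}

\section{The examples}\label{e}

Here we verify that the nets in Theorem~\ref{r2} are primitive. For irreducible translation nets this is immediate from Lemma~\ref{g2}. We turn to family (iii).

\begin{prop}\label{e1}
For every perfect quasigroup $Q$ and nontrivial group $T$, the subgroups \eqref{er1} form a system. The nets in Theorem~\ref{r2}\textup{(iii)} are primitive.
\end{prop}

\begin{proof}
Since $M_b\cup M_c$ is connected, $R_b\cap R_c=D$. Also $|R_c|=|T|^{(k+1)/2}$, so $|R_bR_c|=|T|^{k}$. This proves the first assertion.

The product in (iii) is the net of a system in $T^I$, where $I=K\times\{1,\dots,r\}$. Its point stabiliser is $T[P]$, where $P$ has parts $K\times\{j\}$. The pairs $(h,\rho)$ in the definition of a primitive list act on $I$, and hence on $T^I$, permuting the line stabilisers. By Lemma~\ref{g3}, an invariant overgroup of $T[P]$ has the form $T[P']$ for an invariant refinement $P'$ of $P$. As the list is primitive, $P'$ is either $P$ or the partition into singletons. Now apply Lemma~\ref{g2}.
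\end{proof}

\begin{lem}\label{e2}
If a perfect quasigroup $Q$ has a primitive automorphism group, then $|Q|$ is a power of an odd prime.
\end{lem}

\begin{proof}
The order is odd because $M_c$ misses exactly one element. An automorphism that fixes distinct elements $b$ and $c$ preserves the Hamilton path $M_b\cup M_c$ and fixes its ends. It is therefore the identity. So $\aut(Q)$ is either regular or a Frobenius group. In the first case primitivity makes $|Q|$ prime. In the second, the Frobenius kernel is a regular minimal normal subgroup. It is nilpotent by Thompson's theorem, and hence elementary abelian.
\end{proof}

Next we recall some facts about Paige loops, for which see \cite{NV,SV}. Let $\OO$ be the split octonion algebra over $\F_q$. By the principle of triality, the triples $(\alpha,\beta,\gamma)$ in $\Omega(\OO)^3$ satisfying $\alpha(x)\beta(y)=\gamma(xy)$ form the group $\operatorname{Spin}_8^+(q)$. The triples with $\alpha(1)=\beta(1)=1$ form the subgroup $\aut(\OO)=G_2(q)$. Its index is $q^6(q^4-1)^2$, which is the number of ordered pairs of elements of norm one. Consequently $T=\PO(q)$ acts on the net of $M(q)$, transitively on points and fixing each class. The stabiliser of the point $(1,1)$ is $D_0=\aut(\OO)$. The map $(x,y)\mapsto(y,(xy)^{-1})$ cycles the three classes, and induces on $T$ a triality automorphism $\tau$ that centralises $D_0$.

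The following is taken from Kleidman \cite{Kle}; see also \cite[Chapter~8]{BHR}. Let $\mathcal S$ be the set of maximal subgroups of $T$ isomorphic to $\Omega_7(q)$.

\begin{itemize}
\item[(K1)] $\mathcal S$ consists of the stabilisers of nonsingular $1$-spaces of $\OO$ and their images under $\tau$ and $\tau^2$. It is a single orbit of $\aut(T)$.
\item[(K2)] If $R,R'\in\mathcal S$ and $T=RR'$, then $R\cap R'\cong G_2(q)$. All subgroups of $R$ isomorphic to $G_2(q)$ are conjugate under the stabiliser of $R$ in $\aut(T)$.
\item[(K3)] $D_0\langle\tau\rangle$ is maximal in $T\langle\tau\rangle$.
\end{itemize}

\begin{prop}\label{e3}
The net of $M(q)^r$ is primitive for every $q$ and $r\ge1$.
\end{prop}

\begin{proof}
The group $T^r$ is transitive on points, with stabiliser $D_0^r$. Let $Y\ge D_0^r$ be a subgroup of $T^r$ that is invariant under permutations of the factors and under the diagonal action of $\tau$. By (K3), the projections of $Y$ are all equal to $D_0$ or all equal to $T$. In the first case $Y=D_0^r$. In the second, $Y$ meets each simple factor in a normal subgroup containing $D_0$, so $Y=T^r$. Apply Lemma~\ref{g2}.
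\end{proof}

\begin{prop}\label{e4}
If a nonabelian simple group $T$ contains a system, then $T\cong\PO(q)$ for some $q$, $|K|=3$, and the net of the system is isomorphic to the net of $M(q)$.
\end{prop}

\begin{proof}
By Lemma~\ref{g1} and (F4), the $R_c$ are proper subgroups of equal order, no two of which are conjugate. So (F5) applies. In its first three cases, $T$ has only two conjugacy classes of maximal subgroups of the given type (see \cite[Table~8.14]{BHR} for $\Sp_4(q)$). As $|K|\ge3$, we must have $T=\PO(q)$ and $R_c\in\mathcal S$ for each $c$.

By (K1) and (K2) we may apply an automorphism of $T$ to arrange that $D=D_0$. The only $1$-space of $\OO$ fixed by $D_0$ is $\langle1\rangle$, and $D_0$ is $\tau$-invariant. By (K1), at most three members of $\mathcal S$ contain $D_0$. Hence $|K|=3$ and the $R_c$ are exactly these three subgroups. Thus $T$ contains only one system, up to automorphisms and relabelling. The net of $M(q)$ comes from such a system, by Lemma~\ref{g1}.
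\end{proof}

\section{Classification of primitive nets}\label{c}

In this section we complete the proof of Theorem~\ref{r2}. Let $\N$ be a primitive net of order $n$ whose classes are labelled by $K$, where $|K|=k\ge3$ and $n^2\nmid k!$. Put $G=\aut(\N)$ and let $N$ be a minimal normal subgroup of $G$.

The group $N$ is transitive on points, so $n^2$ divides $|N|$. By minimality, $N$ acts either faithfully or trivially on $K$. The former would imply $n^2\mid k!$. So $N$ fixes each class, and Lemma~\ref{g1} gives a system $D,(R_c)_{c\in K}$ in $N$, based at a point $\omega$. The group $A=G_\omega$ permutes the $R_c$ as it permutes $K$. By Lemma~\ref{g2},
\begin{equation}\label{ec1}
\text{no $A$-invariant subgroup lies strictly between $D$ and $N$.}
\end{equation}

If $N$ is abelian, then it is regular and elementary abelian. So $\N$ is a translation net, and it is irreducible by \eqref{ec1}.

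From now on let $N=\prod_{i\in I}T_i$, with each $T_i$ isomorphic to a nonabelian simple group $T$. Since $G=NA$, the group $A$ is transitive on $I$. Denote by $A_i$ the stabiliser of $i$ in $A$. The group $\prod_i\pi_i(D)$ is $A$-invariant and contains $D$, so it equals $D$ or $N$. This leaves three cases:
\begin{enumerate}
\item[(a)] $D=\prod_iD_i$, where $1<D_i<T_i$ for each $i$;
\item[(b)] $\pi_i(D)=T_i$ for each $i$;
\item[(c)] $D=1$.
\end{enumerate}
In case (c) put $D_i=1$. An $A_i$-invariant subgroup of $T_i$ gives an $A$-invariant subgroup of $N$, namely the direct product of its $A$-conjugates. Hence, in cases (a) and (c),
\begin{equation}\label{ec2}
\text{no $A_i$-invariant subgroup lies strictly between $D_i$ and $T_i$.}
\end{equation}

\begin{prop}\label{c1}
In case \textup{(a)}, $\N$ is the net of a direct power of a Paige loop.
\end{prop}

\begin{proof}
The normaliser of $D_i$ in $T_i$ is $A_i$-invariant, and it is proper since $T_i$ is simple. By \eqref{ec2} it equals $D_i$.

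Let $b\ne c$. The group $\pi_i(R_b)$ normalises $R_b\cap T_i$, and $\pi_i(R_c)$ normalises $R_c\cap T_i$. So $\pi_i(R_b)\cap\pi_i(R_c)$ normalises $R_b\cap R_c\cap T_i=D_i$. It follows that $\pi_i(R_b)\cap\pi_i(R_c)=D_i$. We also have $\pi_i(R_b)\pi_i(R_c)=T_i$. Thus $D_i$ and the $\pi_i(R_c)$ form a system in $T_i$.

The product of these systems is a system in $N$ with point stabiliser $D$. By Lemma~\ref{g1}, $\prod_i\pi_i(R_c)$ has index $n$. It contains $R_c$, so it equals $R_c$. Therefore $\N$ is the product of the nets of the systems in the $T_i$.

By Proposition~\ref{e4}, each of these is the net of the same Paige loop $M(q)$, with some labelling of its classes. The labelling is immaterial, since the maps $(x,y)\mapsto(y,(xy)^{-1})$ and $(x,y)\mapsto(y^{-1},x^{-1})$ induce $S_3$ on the classes of the net of any Moufang loop.
\end{proof}

The next case is where perfect $1$-factorisations appear.

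\begin{prop}\label{c2}
In case \textup{(b)}, $\N$ is one of the nets in Theorem~\ref{r2}\textup{(iii)}. Moreover, $I$ can be identified with $K\times\{1,\dots,r\}$ so that $G$ acts on it coordinatewise, acting on $K$ as it does on the classes.
\end{prop}

\begin{proof}
By (F1), $D$ is a product of strips. Their supports $I_1,\dots,I_r$ partition $I$ and are permuted transitively by $A$. They have a common size $s$, and $s\ge2$ because $D\ne N$. Identify the $T_i$ with $T$ so that $D=T[P]$, where $P=\{I_1,\dots,I_r\}$.

For a refinement $P'$ of $P$, the group $T[P']$ is the product of the projections of $D$ onto the parts of $P'$. It is therefore $A$-invariant whenever $P'$ is. By \eqref{ec1}, the stabiliser $B_j$ of $I_j$ in $A$ is primitive on $I_j$.

By Lemma~\ref{g3}, $R_c=T[P_c]$ for a refinement $P_c$ of $P$. Fix $j$, and let $P_{c,j}$ be the partition that $P_c$ induces on $I_j$. The groups $T[P_{c,j}]$ form a system in $T^{I_j}$, whose point stabiliser consists of the constant functions. This has two consequences. First, by Lemma~\ref{g1}, each $P_{c,j}$ has exactly $(s+1)/2$ parts. Second, if $b\ne c$, then no nonempty proper subset of $I_j$ is a union of parts of both $P_{b,j}$ and $P_{c,j}$.

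Let $S_c$ be the set of $i\in I_j$ such that $\{i\}$ is a part of $P_{c,j}$. The first consequence shows that $S_c$ is nonempty. The second shows that the $S_c$ are pairwise disjoint. They are permuted by $B_j$, so they form an invariant partition of $I_j$ into $k$ parts. By primitivity, each $S_c$ is a singleton and $s=k$. Label the element of $S_c$ by $(c,j)$.

The other $(k-1)/2$ parts of $P_{c,j}$ have size at least two and cover $k-1$ elements. Hence they form a matching $M_{c,j}$ on $K$ that misses only $c$. By the second consequence, the union of any two of these matchings is connected, and so is a Hamilton path. In particular they are pairwise edge-disjoint. Together they have $k(k-1)/2$ edges, so they partition the edges of the complete graph on $K$. Put $xx=x$, and put $xy=c$ when $\{x,y\}\in M_{c,j}$. This defines a perfect quasigroup $Q_j$ on $K$, and $\N\cong\prod_j\N(T,Q_j)$.

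Suppose that $a\in A$ induces $h$ on the classes and maps each $I_j$ to $I_{\rho(j)}$. Then $a$ maps $P_{c,j}$ to $P_{h(c),\rho(j)}$. Comparing singleton parts, we see that $a$ maps $(c,j)$ to $(h(c),\rho(j))$. Comparing the other parts, we see that $h$ is an isomorphism $Q_j\to Q_{\rho(j)}$. Since $A$ is transitive on the $I_j$ and $B_1$ is primitive on $I_1$, the list $Q_1,\dots,Q_r$ is primitive. The last assertion follows because $G=NA$ and $N$ acts trivially on both $I$ and $K$.
\end{proof}

\begin{prop}\label{c3}
Case \textup{(c)} does not occur.
\end{prop}

\begin{proof}
Suppose that $D=1$, and put $m=|I|$. We will construct a subgroup that violates \eqref{ec1}. The argument is split into five claims, of which the first is a standard step in the proof of the O'Nan--Scott theorem \cite{LPS}.

\begin{claim}\label{cm1}
The group $Y\le\aut(T_i)$ induced by $A_i$ contains $\inn(T_i)$.
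\end{claim}

Otherwise $Y\cap\inn(T_i)=1$, by \eqref{ec2}. Then $Y$ is solvable by (F2), and $Y\ne1$ by \eqref{ec2}. Let $W$ be a minimal normal subgroup of $Y$, so that $W$ is a $p$-group for some prime $p$. Its fixed points in $T_i$ form a proper $Y$-invariant subgroup, which must be trivial. Hence $p\nmid|T_i|$. By coprime action, $W$ normalises a unique Sylow $2$-subgroup of $T_i$. That subgroup is $Y$-invariant, contrary to \eqref{ec2}.

\begin{claim}\label{cm2}
Each $R_c$ is a product of $m/2$ strips with disjoint supports.
\end{claim}

Suppose that $E=\pi_i(R_c)$ is a proper subgroup of $T_i$, and let $t\in T_i$. By Claim~\ref{cm1}, some $a\in A_i$ acts on $T_i$ as conjugation by $t$. If $a$ moved $c$ to another class, then \eqref{eg1} would give $T_i=E\cdot tEt^{-1}$, contrary to (F4). So $a$ fixes $c$, and $tEt^{-1}=E$. Thus $E$ is normal in $T_i$, and hence trivial. The claim now follows from (F1) and the equality $|R_c|^2=|N|$.

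\medskip

Define $U_c=\{i\in I:\pi_i(R_c)=1\}$ and $S_c=\{i\in I:T_i\le R_c\}$. By \eqref{eg1}, the $U_c$ are pairwise disjoint, and so are the $S_c$.

\begin{claim}\label{cm3}
Each $i\in I$ lies in exactly one $U_c$ and exactly one $S_c$. Moreover, $|U_c|=|S_c|$ for each $c$, and every strip of $R_c$ has support of size at most two.
\end{claim}

First suppose that all the $U_c$ are empty, and choose $b\ne c$. Form a bipartite multigraph whose vertices are the strips of $R_b$ and of $R_c$. Its edges are the $i\in I$, with $i$ joining the two strips whose supports contain it. There are $m$ vertices and $m$ edges, so some component contains at most one cycle. An element of $R_b\cap R_c$ supported on the edges of this component is determined by one of its coordinates. That coordinate may be chosen freely, except that it must be fixed by the automorphism obtained by going around the cycle, if there is one. By (F3), $R_b\cap R_c\ne1$, a contradiction.

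So the union of the $U_c$ is nonempty. It is $A$-invariant, and hence equals $I$. The $m/2$ strips of $R_c$ cover $m-|U_c|$ coordinates, and $|S_c|$ of them cover only one. Therefore
\[
m-|U_c|\ \ge\ |S_c|+2\bigl(m/2-|S_c|\bigr).
\]
This says that $|S_c|\ge|U_c|$, with equality exactly when no support has more than two elements. But $\sum_c|S_c|\le m=\sum_c|U_c|$, so equality holds throughout. The claim follows.

\medskip

The supports of size two in $R_c$ form a matching $L_c$ on $I$, which misses exactly $U_c\cup S_c$. By Claim~\ref{cm3}, each $i\in I$ is covered by $L_c$ for exactly $k-2$ classes $c$.

\begin{claim}\label{cm4}
The group that $A_i$ induces on $K$ has odd order.
\end{claim}

Let $b\ne c$. As in the previous claim, (F3) shows that $L_b\cup L_c$ has no cycle and no repeated edge. So its components are paths. Each path has two ends, and each end belongs to $U_b\cup U_c$ or to $S_b\cup S_c$. Call these ends \emph{closed} and \emph{open}, respectively. An isolated vertex is counted as having one end of each type. A path with two open ends would support a strip contained in $R_b\cap R_c$, which is impossible. By Claim~\ref{cm3} there are equally many open and closed ends. So every path has one of each.

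Now suppose that some $a\in A_i$ interchanges $b$ and $c$. Since $a$ fixes the two classes whose matchings miss $i$, both $L_b$ and $L_c$ cover $i$. Thus $a$ preserves the path of $L_b\cup L_c$ through $i$ and swaps its two edges at $i$. It therefore swaps the two ends. This is impossible, because $a$ preserves both $U_b\cup U_c$ and $S_b\cup S_c$. Hence the group induced on $K$ contains no involution, which proves the claim.

\medskip

Let $\Gamma$ be the multigraph on $I$ that is the union of all the $L_c$. Each edge $\{j,j'\}$ of $\Gamma$ carries a strip, which is the graph of an isomorphism $T_j\to T_{j'}$.

\begin{claim}\label{cm5}
The composite of these isomorphisms along any closed walk in $\Gamma$ is the identity.
\end{claim}

Let the walk start at $i$, and let $Z$ be the kernel of the action of $A_i$ on $K$. By Claim~\ref{cm4} and the Feit--Thompson theorem, $A_i/Z$ is solvable. Since $\inn(T_i)$ is perfect, Claim~\ref{cm1} shows that $Z$ still induces every inner automorphism of $T_i$.

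The group $Z$ fixes $i$ and preserves each matching $L_c$. So it fixes every vertex in the component of $i$, and normalises the strip on every edge of that component. The isomorphisms along the walk therefore commute with the action of $Z$. Their composite is an automorphism of $T_i$ that centralises $\inn(T_i)$, so it is the identity.

\medskip

Finally, let $\Delta$ consist of all $f\in N$ whose projection onto each edge of $\Gamma$ lies in the strip carried by that edge. Then $\Delta$ is an $A$-invariant subgroup. By Claim~\ref{cm5} it is isomorphic to $T^e$, where $e$ is the number of components of $\Gamma$. As $k\ge3$, the graph $\Gamma$ has an edge, so $1\le e<m$. This contradicts \eqref{ec1}.
\end{proof}

Propositions~\ref{c1}--\ref{c3} show that every primitive net with $n^2\nmid k!$ is listed in Theorem~\ref{r2}. Together with Section~\ref{e}, this proves that theorem.

\section{Latin squares, isomorphisms and graphs}\label{a}

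We now deduce the remaining results of Section~\ref{r}.

\begin{proof}[Proof of Theorem~\ref{r1}]
We apply Theorem~\ref{r2} with $k=3$, noting that $n^2\nmid6$.

A translation net of degree three may be written as $V=\{(x,y,z)\in W^3:x+y+z=0\}$, where $W=\F_p^d$, with the subspaces $x=0$, $y=0$ and $z=0$. It is the net of $\Z_p^d$. The stabiliser of the three subspaces in $\GL(V)$ is $\GL(W)\times S_3$. It acts on $V$ as on $W\otimes U$, where $U$ is the space of triples in $\F_p^3$ with sum zero. The $\GL(W)$-submodules of $V$ are the spaces $W\otimes U'$ with $U'\le U$. So the net is irreducible exactly when $U$ is irreducible for $S_3$, that is, when $p\ne3$.

There is only one commutative idempotent quasigroup $Q$ on a set of size three. It is perfect, and $\aut(Q)=S_3$. The map $(t_1,t_2,t_3)D\mapsto(t_1t_2^{-1},t_2t_3^{-1})$ is an isomorphism from $\N(T,Q)$ to the net of $T$. So family (iii) consists of the nets of the direct powers of nonabelian simple groups.

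Family (ii) supplies the powers of the remaining simple Moufang loops \cite{Lie}. Finally, the net of a Moufang loop has automorphisms inducing $S_3$ on its classes. Hence any quasigroup with an isomorphic net is isotopic to the loop.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{r5}]
Let $Q$ have underlying set $K$ of size $k$, and put $G=\aut(\N(T,Q))$ and $N_0=T^K$. We first show that $N_0$ is the unique minimal normal subgroup of $G$.

The net is primitive by Proposition~\ref{e1}. Also $n^2=|T|^{k-1}$ is divisible by $4^{k-1}$, so it does not divide $k!$. Thus Section~\ref{c} applies to any minimal normal subgroup $N$ of $G$. This subgroup is nonabelian, since $n$ is not a prime power. Case (a) cannot arise: for $k=3$ our net is that of a group, and a nonassociative loop is not isotopic to a group. So we are in case (b). By Proposition~\ref{c2}, $N$ is a product of copies of a simple group $S$ indexed by $K\times\{1,\dots,r\}$, and comparing orders gives $|S|^r=|T|$.

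The group $N_0$ is a minimal normal subgroup of $N_0\rtimes\aut(Q)\le G$, so it acts faithfully or trivially on $\{1,\dots,r\}$. The action is trivial, because $2^r$ divides $|T|$ but not $r!$. Since $N_0$ also fixes each class, it normalises each simple factor of $N$.

The point stabiliser in $N$ is a product of strips covering all coordinates, so it is self-normalising. Hence $N$ has trivial centraliser in $G$. As $N_0$ is perfect, (F2) now gives $N_0\le N$. Both groups have order $|T|^k$, so $N=N_0$.

Now consider an isomorphism $\N(T,Q)\to\N(T',Q')$. By transitivity we may assume that it respects the base points. It induces an isomorphism between the unique minimal normal subgroups, and this maps the constant functions onto the constant functions. Any such isomorphism has the form $f\mapsto\varphi\circ f\circ h^{-1}$, where $\varphi\colon T\to T'$ is an isomorphism and $h\colon Q\to Q'$ is a bijection. It maps line stabilisers to line stabilisers exactly when $h$ maps the matchings of $Q$ to those of $Q'$. That happens exactly when $h$ is an isomorphism of quasigroups. Conversely, every pair of isomorphisms $(\varphi,h)$ gives an isomorphism of nets. Taking $T=T'$ and $Q=Q'$, we see that the point stabiliser in $G$ is $\aut(T)\times\aut(Q)$, and the result follows.
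\end{proof}

For Theorem~\ref{r4} we also need to deal with Steiner systems. The next lemma is assembled from known results.

\begin{lem}\label{a1}
Fix $k\ge3$. All but finitely many Steiner systems $S(2,k,v)$ with a block-primitive automorphism group are projective spaces.
\end{lem}

\begin{proof}
Let $G$ be block-primitive, and let $v$ be large in terms of $k$. The number of blocks is $b=v(v-1)/(k(k-1))>v$. Delandtsheer and Doyen \cite{DD} showed that a block-transitive group is point-primitive once $v>(\binom k2-1)^2$. Camina and Praeger \cite{CP} showed that a block-transitive, point-primitive group is affine or almost simple. The socle $T$ of $G$ is block-transitive, so $|T|\ge b>v$ and $G$ is not affine. Thus $T$ is simple, and it is itself point-primitive by \cite{DD}.

We claim that $T$ is flag-transitive. It is not sporadic, as $v$ is large. It is not alternating, since an alternating group is block-transitive only on $\PG(3,2)$, by \cite{CNP}. If $T$ is classical of dimension greater than $25$, then it is flag-transitive by \cite{CGZ}. So assume that $T$ is of Lie type over $\F_q$, with bounded Lie rank and with $q$ large.

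Each orbit of $T$ on ordered pairs of distinct points meets every block, so contains at least $b$ pairs. Hence $T$ has permutation rank at most $k(k-1)+1$, and every nontrivial suborbit has length at least $(v-1)/(k(k-1))$. By Seitz \cite{Sei}, a primitive action of bounded rank, of a simple group of bounded Lie rank, has parabolic point stabilisers once $q$ is large. In the Bruhat decomposition, the complement of the big cell has at most $|W||T|/q$ elements, where $W$ is the Weyl group. So one suborbit contains all but at most $|W|v/q$ of the points. For large $q$ there is no room for a second nontrivial suborbit. Thus $T$ is $2$-transitive, which proves the claim.

A Steiner system with $2<k<v$ and a flag-transitive almost simple group is a projective space, a Hermitian unital, a Ree unital or a Witt--Bose--Shrikhande space \cite{Sax}. In the last three families, $v$ is determined by $k$.
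\end{proof}

\begin{proof}[Proof of Theorem~\ref{r4}]
By Neumaier's theorem \cite{Neu}, all but finitely many strongly regular graphs with smallest eigenvalue $-k$ are complete multipartite graphs, collinearity graphs of nets of degree $k$, or block graphs of Steiner systems $S(2,k,v)$. The first kind are not vertex-primitive.

In a net, a point off a line is collinear with only $k-1$ points of that line. So a clique that is not contained in a line has fewer than $k^2$ vertices. Similarly, in a Steiner system, a set of pairwise intersecting blocks with no common point has fewer than $k^2$ members. A large graph of either kind therefore determines its geometry, and has the same automorphism group. The result follows from Theorem~\ref{r2} and Lemma~\ref{a1}, since $\operatorname{PGL}_{d+1}(q)$ is primitive on the lines of $\PG(d,q)$.
\end{proof}

\section{Concluding comments}

The hypothesis $n^2\nmid k!$ was used only to ensure that a minimal normal subgroup fixes every class. So Theorem~\ref{r2} also describes all primitive nets that have a nonidentity automorphism fixing every class. We have not classified the primitive nets whose automorphism group acts faithfully on the classes. Doing so would extend our result to a generalisation of Hiramine's theorem \cite{Hir}.

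We have not constructed any new perfect $1$-factorisations, and Corollary~\ref{r3} leaves one existence question open. Its condition holds when $k$ is an odd prime, and fails unless $k$ is a power of an odd prime. For a proper prime power $k$, the proof of Lemma~\ref{e2} shows what is required. One needs a perfect quasigroup $x*y=x+\theta(y-x)$ on an elementary abelian group of order $k$, where $\theta$ commutes with an irreducible linear group. Searches among quadratic and other cyclotomic orthomorphisms, such as those in \cite{Wan}, look for objects of just this kind. For these degrees, they are therefore also searches for the only possible infinite families of primitive nets other than translation nets.

\end{document}
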